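\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}

\begin{document}
\title{Optimal Limits on Relic Gravitational Waves at Laser Interferometers from the Microwave Background and a Quantum Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the early Universe obeys the smeared null energy condition with a constant $B<1/(8\pi)$. We prove that, for an otherwise arbitrary law of expansion, the primordial gravitational-wave spectrum averaged over an octave can rise above its microwave background level no faster than $k^n$, where $n=1-(1+16\pi B)^{-1/2}$. This exponent is optimal. Single frequencies can be amplified resonantly with a larger exponent, which is also determined. For $B\le 1/(32\pi)$ and a standard radiation era, present data then imply $h_0^2\Omega_g\lesssim 3\times10^{-13}$ in the most sensitive octave of LISA.
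\end{abstract}

More than thirteen decades of frequency separate the gravitational waves that can polarize the cosmic microwave background (CMB) from those that LISA will look for. For detectors on the ground the gap is eighteen decades. Yet waves amplified from the vacuum \cite{gri75} obey one equation at all these frequencies, and it contains one unknown function, the scale factor. A measurement at the lowest frequencies should therefore say something about the highest ones. How much it says depends on what is assumed about that function.

Grishchuk \cite{gri96} assumed a power of the conformal time, $a\propto|\eta|^{1+\beta}$, which gives the tensor spectral index $2\beta+4$. The COBE data of the time led him to $\beta=-1.8$ and to the prediction $\Omega_g=10^{-8}$ at $10^{-3}$ Hz and $10^{-6}$ at $10^2$ Hz. His conservative choice $\beta=-1.9$ gave $10^{-11}$ and $10^{-10}$. Both choices make the energy density grow during the expansion, in violation of the null energy condition (NEC). He left open what kind of matter could do this.

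The tensor-to-scalar ratio is now known to obey $r<0.036$ \cite{bk}, but the problem of extrapolation remains. Boyle and Buonanno \cite{bb} stressed that a limit on $r$ gives a limit at high frequencies only if one also postulates an upper bound on the mean spectral index. Joint analyses of several experiments usually postulate a power law \cite{las}. Models with a stage of NEC violation can be arranged to give large signals while leaving the CMB unchanged \cite{cai}. Unitarity limits the signal in a particular model of this kind \cite{pet}. The recent history-independent results of \cite{age} are lower bounds, and they concern bounces. Our aim is to derive the missing upper bound on the index, without forbidding NEC violation and without choosing a model.

Quantum fields do violate the NEC, but presumably not by an arbitrary amount. Freivogel and Krommydas \cite{fk} proposed the smeared null energy condition (SNEC),
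\begin{equation}\label{snec}
\int g^2\,T_{\mu\nu}\ell^\mu\ell^\nu\,d\lambda\ \ge\ -\frac{4B}{G}\int g_\lambda^2\,d\lambda .
\end{equation}
Here $\lambda$ is an affine parameter on an achronal null geodesic with tangent $\ell^\mu$, $g(\lambda)$ is any smearing function, and a subscript $\lambda$ denotes a derivative. Leichenauer and Levine \cite{ll} derived (\ref{snec}) with $B=1/(32\pi)$ for gravity induced on a brane, assuming a causality condition. In general it is a conjecture, and $B$ may well be smaller \cite{fkk}. Our results are conditional on it. The work closest to ours is that of Moghtaderi, Hull, Quintin and Geshnizjani \cite{mog}, who applied (\ref{snec}) to the backgrounds of phantom dark energy and of bounces. Genesis and eternal inflation have also been examined \cite{yu}. To our knowledge, no bound on the graviton spectrum has been derived from it.

We use the metric $ds^2=a^2(\eta)(d\eta^2-d{\bf x}^2)$, in which every null geodesic is achronal. With $\Hc=a'/a$, the waves obey
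\begin{equation}\label{wave}
h''+2\Hc h'+k^2h=0 .
\end{equation}
Along a light ray $d\lambda=a^2d\eta$. Put $y=a_\lambda/a=\Hc/a^2$. The Einstein equations give $8\pi G\,T_{\mu\nu}\ell^\mu\ell^\nu=-2(y_\lambda+y^2)$. After an integration by parts, (\ref{snec}) reads
\begin{equation}\label{Q}
Q[g]\equiv\int\left[(1+c)g_\lambda^2-(g_\lambda-yg)^2\right]d\lambda\ \ge 0,\qquad c\equiv16\pi B .
\end{equation}
The benchmark $B=1/(32\pi)$ corresponds to $c=1/2$.

A history will be called admissible if it has four properties.
\begin{enumerate}
\item[(i)] The function $\Hc$ is nonnegative and piecewise continuous.
\item[(ii)] Up to a time $\eta_0$, at which $\Hc=k_0$, the Universe is de Sitter with Hubble rate $H_i$, and the gravitons are in the Bunch--Davies vacuum.
\item[(iii)] At a later time $\eta_r$, at which $\Hc=k_r>0$, there begins a radiation era lasting at least one e-fold. Light rays are complete to the future.
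\item[(iv)] Inequality (\ref{Q}) holds for all Lipschitz $g$ of compact support.
\end{enumerate}
Between $\eta_0$ and $\eta_r$ the expansion may accelerate, decelerate or oscillate in any way compatible with (i) and (iv).

We normalize the mode function so that $h_k=(i-k\eta)e^{-ik\eta}$ in the de Sitter stage. The primordial spectrum and its mean over an octave are
\begin{equation}
P(k)=P_0|h_k(\eta_r)|^2,\qquad \overline P(k)=\frac1{\ln2}\int_k^{2k}P(q)\frac{dq}{q},
\end{equation}
where $P_0=16GH_i^2/\pi$ is the level of the long-wavelength plateau tested by the CMB.

The results are the following. {\em Let $0<c<2$ and $30k_0\le k\le k_r/10$. Every admissible history satisfies}
\begin{equation}\label{main}
\overline P(k)\le C\,P_0\left(\frac{k}{k_0}\right)^{n},\qquad n=1-\frac1{\sqrt{1+c}},
\end{equation}
\begin{equation}\label{line}
P(k)\le C_*P_0\left(\frac{k}{k_0}\right)^{n_*},\qquad n_*=1-\sqrt{\frac{2-c}{2+2c}} .
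\end{equation}
{\em The constants depend only on $c$, and one may take $C=20$ for all $c\le1/2$. The exponent $n$ cannot be lowered. For $c\le5/3$, neither can $n_*$.} At the benchmark, $n=0.1835$ and $n_*=0.2929$.

We begin the proof by solving the constraint (\ref{Q}). The relation between positive quadratic forms and Riccati equations is classical, and it has been used before in connection with energy inequalities \cite{few}. Let $s(\lambda)$ satisfy
\begin{equation}\label{ric}
s_\lambda=-y^2-\frac{(s-y)^2}{c}.
\end{equation}
Direct substitution shows that the integrand of (\ref{Q}) is then
\begin{equation}\label{square}
c\left(g_\lambda-\frac{s-y}{c}\,g\right)^2+(sg^2)_\lambda .
\end{equation}
In the de Sitter stage $a=H_i\lambda$ and $y=1/\lambda$, and we choose the solution $s=(1+c)/\lambda$. If it can be continued to all later times, (\ref{square}) shows that the SNEC holds.

Conversely, assume the SNEC, and let $s$ exist up to some $\lambda_1$. For $\lambda\le\lambda_1$ take $g$ to solve $cg_\lambda=(s-y)g$. Beyond $\lambda_1$ let it fall linearly to zero over a length $l$. Near the origin $g\propto\lambda$, so it can be cut off there with an arbitrarily small change of $Q$. Equations (\ref{Q}) and (\ref{square}) give
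\[
0\le Q[g]\le g(\lambda_1)^2\left[s(\lambda_1)+\frac{1+c}{l}\right].
\]
Letting $l\to\infty$, we find $s(\lambda_1)\ge0$. Since $s$ is nonincreasing and stays nonnegative, it exists for all $\lambda$. If it reached zero, (\ref{ric}) would force $y=0$ from then on. Hence $s>0$ until the end of the radiation era.

The quantity $K=a^2s$ is a comoving wavenumber. It will play the part usually played by $\Hc$. Equation (\ref{ric}) becomes
\begin{equation}\label{K}
K'=K^2-\gamma(K-\Hc)^2,\qquad \gamma=1+\frac1c,\qquad K_0\equiv K(\eta_0)=(1+c)k_0 .
\end{equation}
In the radiation era $\Hc'=-\Hc^2$, and (\ref{K}) gives $d(K/\Hc)/d\ln a\le3K/\Hc-1$. A ratio $K/\Hc\le1/4$ would be driven to zero in less than one e-fold. Therefore
\begin{equation}\label{Kr}
K(\eta_r)>k_r/4 .
\end{equation}

Introduce a time $\tau$ by $d\tau=Kd\eta$, with $\tau=0$ at $\eta_0$, and denote its derivative by a dot. With $v=1-\Hc/K\le1$ we have
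\begin{equation}\label{ctrl}
\frac{\dot a}{a}=1-v,\qquad \frac{\dot K}{K}=1-\gamma v^2 .
\end{equation}
The root $v_r\in(0,1)$ of $\gamma v^2=2-v$ gives $\Hc'=-\Hc^2$, that is, a radiation era. Any piecewise continuous $v(\tau)\le1$ that eventually equals $v_r$ therefore defines an admissible history. The infinitely many inequalities (\ref{Q}) have been exchanged for one free function. The jumps of $v$ in the examples below can be smoothed with an arbitrarily small effect on a given mode.

The number $n$ in (\ref{main}) satisfies $\gamma n(2-n)=1$. Put
\[
b=1-n,\qquad w=v-n,\qquad D(\tau)=\frac1{2n}\int_0^\tau w^2\,d\tau .
\]
Since $v-\gamma v^2-\frac n2(1-\gamma v^2)=-w^2/(2n)$, equations (\ref{ctrl}) integrate to
\begin{equation}\label{def}
\frac{a_0}{a}=\left(\frac{K_0}{K}\right)^{1-n/2}e^{-D},\qquad a_0\equiv a(\eta_0).
\end{equation}
Thus the effective Hubble rate $K/a$ grows at most as $K^{n/2}$, and $D$ records how far it has fallen behind.

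The extreme case $v=n$ is one of Grishchuk's power laws, with $\beta=-2+n/2$. Its modes are Hankel functions of order $(3-n)/2$, and the mixing of positive and negative frequencies at $\eta_0$ is of order $k_0/k$. If this stage lasts until the radiation era, the small-argument form of the Hankel function gives, for $k_0\ll k\ll k_r$,
\begin{equation}\label{pl}
P(k)\simeq\frac1\pi\,\Gamma^2\!\left(\frac{3-n}{2}\right)\left(\frac{4\sqrt{1+c}}{2-n}\right)^{2-n}P_0\left(\frac{k}{k_0}\right)^n .
\end{equation}
This proves that the exponent in (\ref{main}) cannot be lowered. For $c=1/2$ the numerical coefficient is $1.52$, or $1.62$ after averaging over an octave.

It is tempting to deduce the upper bound from (\ref{def}) by evaluating the Hubble rate at horizon crossing. That argument would be wrong. Equation (\ref{ctrl}) puts no restriction on how fast $v$ varies, so the expansion rate can oscillate in resonance with a wave far inside the horizon. Resonant amplification of gravitational waves is known in other settings \cite{bas}. Here the gain is linear in the amplitude of the oscillation, whereas the loss $D$ is quadratic, so a weak resonance always pays. We treat it with amplitude and phase variables of the kind used for Schr\"odinger operators with decaying potentials \cite{kis}.

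Take $k\le k_r/5$, and put $x=k/K$ and $p=h'/k$. By (\ref{Kr}), $x(\eta_r)<4/5$. Equation (\ref{wave}) becomes
\begin{equation}\label{hp}
\dot h=xp,\qquad \dot p=-xh-2(1-v)p,\qquad \dot x=-(1-\gamma v^2)x .
\end{equation}
For a real solution write $h=R\cos(\phi/2)$, $p=-R\sin(\phi/2)$, and let $\psi=1-\cos\phi$. Then
\begin{equation}
\dot R/R=-(1-v)\psi,\qquad \dot\phi=2x-2(1-v)\sin\phi .
\end{equation}
In particular, $R$ never increases. Real solutions are enough for our purpose, because $|h_k|$ is the maximum of ${\rm Re}(e^{i\chi}h_k)$ over the constant $\chi$. Up to a shift of $\chi$, these solutions start from
\begin{equation}\label{init}
h(\eta_0)=\frac{k}{k_0}\cos\chi-\sin\chi,\qquad p(\eta_0)=\frac{k}{k_0}\sin\chi .
\end{equation}

Let $m=1-n_*/2$, so that $m>1/2$ and $m(1-m)=3/(8\gamma)$. Define $V=\psi/(2m\gamma)$ and $z=v-V$. The means of $\psi$ and $\psi^2$ over $\phi$ are $1$ and $3/2$. Hence there are periodic functions $F_1,F_2$ with
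\[
\frac{dF_1}{d\phi}=\psi-m-\frac{\psi^2}{4m\gamma},\qquad \frac{dF_2}{d\phi}=\gamma V^2-\frac{1-m}{m},
\]
since both right-hand sides have zero mean. Consider
\[
\Lambda=\ln R-m\ln x+\frac{F_1}{2x},\qquad \Xi=\frac1x+\frac{F_2}{2x^2}.
\]
Differentiating, and using the boundedness of $V$, we obtain for $x\ge1$
\begin{equation}\label{LX}
\begin{split}
\dot\Lambda&=-m\gamma z^2+O\!\left(\frac{1+z^2}{x}\right),\\
x\dot\Xi&=\theta_*-\gamma(2Vz+z^2)+O\!\left(\frac{1+z^2}{x}\right),
\end{split}
\end{equation}
where $\theta_*=(2m-1)/m>0$ and the implied constants depend only on $c$. For large $x$ it follows that
\[
\dot\Lambda\le-\tfrac12m\gamma z^2+C_2/x,\qquad x\dot\Xi\ge\tfrac12\theta_*-C_3z^2,
\]
with positive constants $C_2,C_3$. So there is an $x_*>1$, depending only on $c$, such that $\Lambda-(2C_2/\theta_*)\Xi$ is nonincreasing while $x\ge x_*$. We take $x_*$ so large that also $1/2\le x\Xi\le2$ in this range.

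It follows that $Rx^{-m}$ can grow only by a bounded factor before $x$ first falls to $x_*$. After that we use the monotonicity of $R$. The conclusion is
\begin{equation}\label{damp}
R(\eta_r)\le C_4\,x(\eta)^{-m}R(\eta),\qquad \eta_0\le\eta\le\eta_r .
\end{equation}
(For $x(\eta)\le x_*$ this is just the monotonicity of $R$.) Setting $\eta=\eta_0$ and using (\ref{init}), we arrive at (\ref{line}).

To attain this bound, fix $k\gg k_0$ and one of the solutions (\ref{init}), and build a history in three stages. In the first stage let $v$ follow the phase of the wave, $v=V(\phi)$. This respects $v\le1$ when $m\gamma\ge1$, which is the condition $c\le5/3$. Now $z=0$ and $\dot\Xi\ge\theta_*/(2x)$. So $x$ reaches $x_*$ at a finite $\tau$, and $\int d\tau/x$ is bounded independently of $k$. By (\ref{LX}) the change of $\Lambda$ is bounded too. At the end of this stage $R$ is therefore at least a constant times $(k/k_0)^{1-m}$.

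In the second stage take $v=\gamma^{-1/2}$, which keeps $x=x_*$. Since $\dot\phi\ge2x_*-2$, the vector $(h,p)$ becomes parallel to $(j_0(x_*),j_1(x_*))$ within a bounded time, where $j_0,j_1$ are spherical Bessel functions. Meanwhile $R$ changes by a bounded factor. In the third stage take $v=0$. Equations (\ref{hp}) then conserve $hj_0(x)+pj_1(x)$, and $h$ tends to this constant as $x\to0$. When $x$ is small enough we begin the radiation era. The result is $P(k)\ge{\rm const}\cdot P_0(k/k_0)^{n_*}$, so $n_*$ is optimal.

This history is tuned to a single wavenumber, whereas an interferometer collects power from a band. We now show that no history can sustain the resonant gain over a band. It is convenient to remove the smooth part of the expansion by the change of variables
\[
X=h+\frac{bp}{x},\qquad A=X+ip .
\]
From (\ref{hp}),
\begin{equation}\label{A}
\dot A=-(ix+1-v)A-wA^*+\frac{\sigma}{x}\,{\rm Im}\,A,\qquad \sigma=b(2v-n-\gamma v^2).
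\end{equation}
We shall need an estimate of the form
\begin{equation}\label{inp}
R(\eta_r)\le C_1\,x(\eta)^{\mu-1}|A(\eta)|\quad\mbox{whenever }x(\eta)\ge1,\qquad \frac n2<\mu<\frac12,
\end{equation}
valid for all real solutions and $\eta_0\le\eta\le\eta_r$. As $R\le2|A|$ for $x\ge1$, (\ref{damp}) supplies it with $\mu=n_*/2$ for every $c<2$.

For numerical work we need an explicit constant. Let $c\le1/2$, so that $\gamma\ge3$ and $n\le n_1\equiv1-\sqrt{2/3}$. We claim that (\ref{inp}) then holds with
\begin{equation}\label{expl}
\mu=\frac13,\qquad C_1^2=\frac{3+\sqrt5}{2}\,b^{4/3}.
\end{equation}
Equation (\ref{A}) gives
\[
\frac{x^{4/3}}{2}\frac{d}{d\tau}\left(x^{-4/3}|A|^2\right)=-e_1X^2-e_2p^2+\frac\sigma xXp,
\]
where $e_1=\frac13-n+\frac23\gamma v^2>0$ and $e_2=\frac13+n-2v+\frac23\gamma v^2$. The right-hand side is nonpositive for all $x\ge b$ provided that $4e_1e_2-\sigma^2/b^2\ge0$. This expression equals $\Phi_1+\Phi_2$, with
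\begin{align*}
\Phi_1&=\tfrac49-5n^2-\left(\tfrac83-12n\right)v+\left(\tfrac{16}9-10n+4n^2\right)\gamma v^2,\\
\Phi_2&=\tfrac19\gamma v^3(7\gamma v-12).
\end{align*}
The term $\Phi_2$ can be negative only for $0<v<4/7$, and its minimum is $-243/(343\gamma^2)>-0.079$.

In the last term of $\Phi_1$, whose coefficient is positive, replace $\gamma$ by $3$ and then $n^2$ by its tangent $2nn_1-n_1^2$. This gives a lower bound for $\Phi_1$ that is concave in $n$, so it suffices to check the endpoints. At $n=0$ it is at least $\frac49-\frac83v+4.92v^2>0.083$. At $n=n_1$ it is at least $0.232(1-v)^2+0.043$, which is positive everywhere and exceeds $0.085$ for $v<4/7$. Hence $\Phi_1+\Phi_2>0$.

So $x^{-4/3}|A|^2$ does not increase before $x$ first falls to $b$. This happens before $\eta_r$, since $b>4/5$. At that moment $R^2=(X-p)^2+p^2\le\frac12(3+\sqrt5)|A|^2$, and $R$ does not increase afterwards. This proves (\ref{expl}).

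We can now average over the band $k\le q\le2k$, for any $c<2$. From here on $x=q/K$. Let $\tau_1$ be the first time at which $K=k/7$. It lies between $\eta_0$ and $\eta_r$, by (\ref{Kr}) and the assumed range of $k$. Put
\[
\zeta=7K/k,\qquad \Delta=\mu-n/2,\qquad t=e^{-D(\tau_1)/2}.
\]
For $0\le\tau\le\tau_1$ we have $\zeta\le1$ and $x\ge7/\zeta$. The variable $\Ac=(a/a_0)e^{iq\eta}A$ obeys
\begin{equation}\label{cA}
\dot\Ac=-we^{2iq\eta}\Ac^*+\frac\sigma x\,e^{iq\eta}\,{\rm Im}\left(e^{-iq\eta}\Ac\right).
\end{equation}
Compare it with the first approximation $\Ac(0)+\rho\,\Ac(0)^*$, where
\[
\rho(\tau,q)=-\int_0^\tau we^{2iq\eta}\,d\tau .
\]
This approximation satisfies (\ref{cA}) up to a residual of modulus at most
\[
|A(\eta_0)|\left[\,|w||\rho|+\frac{|\sigma|}{x}(1+|\rho|)\right].
\]

Equation (\ref{cA}) is linear over the real numbers. By variation of constants, the solution at $\eta_r$ is the sum of two parts. One is the approximation, evolved exactly from $\tau_1$. The other is the integral of the residuals, each evolved exactly from its own time $\tau$. We apply (\ref{inp}) to each contribution and eliminate $a_0/a$ by (\ref{def}). From (\ref{init}), $|A(\eta_0)|\le\epsilon q/k_0$, with $\epsilon=1+(\sqrt{1+c}-1)/30$. In this way, for every $\chi$,
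\begin{equation}\label{duh}
R(\eta_r)^2\le C_1^2\epsilon^2(1+c)^{2-n}\,7^{2\Delta}\left(\frac k{k_0}\right)^n\left(\frac qk\right)^{2\mu}S(q)^2,
\end{equation}
where
\begin{equation}\label{S}
S=t^2\bigl(1+|\rho(\tau_1)|\bigr)+\int_0^{\tau_1}\zeta^{-\Delta}e^{-D}\left[|w||\rho|+\frac{\zeta|\sigma|}{7}(1+|\rho|)\right]d\tau .
\end{equation}

Define the norm $\|S\|^2=k^{-1}\int_k^{2k}S^2dq$. The function $\rho$ is a Fourier transform, in $\eta$, of the real function $wK$. Plancherel's theorem therefore limits how much of the band can be in resonance; a related use of it is made in the spectral theory of slowly decaying potentials \cite{kis}. It gives
\begin{equation}\label{plan}
\|\rho\|^2\le\frac{\pi}{2k}\int_0^\tau w^2K\,d\tau=2\kappa I,\qquad \kappa=\frac{\pi n}{14},\qquad I=\int_0^\tau\zeta\dot D\,d\tau\le D .
\end{equation}
Consequently $1+\|\rho\|\le1+\kappa+D/2\le(1+\kappa)e^{D/2}$. We use Minkowski's inequality in (\ref{S}) and bound the three terms in turn. The first is at most $(1+\kappa)t$.

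For the second term put $Z=\zeta^{-2\Delta}e^{-D}$. Maximizing over $v$, we find
\[
\frac{\dot Z}{Z}=-2\Delta(1-\gamma v^2)-\frac{(v-n)^2}{2n}\le-\theta,\qquad \theta=\frac{2\Delta(1-2\mu)}{1-2\mu+n/2}>0 .
\]
Thus $d(ZI)/d\tau\le-\theta ZI+\zeta^{1-2\Delta}e^{-D}\dot D$. Since $2\Delta<1$, integration gives $\theta\int_0^{\tau_1}ZI\,d\tau\le1-t^2$. By the Schwarz inequality, the second term is at most
\[
2\sqrt{\kappa n}\left(\int_0^{\tau_1}e^{-D}\dot D\,d\tau\right)^{1/2}\left(\int_0^{\tau_1}ZI\,d\tau\right)^{1/2}\le2\sqrt{\frac{\kappa n}{\theta}}\,(1-t^2).
\]

For the third term, maximizing $\sigma$ over $v$ gives $\sigma\le nb^2$. Also $\sigma+2b\dot D=b(1/n-\gamma)v^2\ge0$. So $|\sigma|\le nb^2+2b\dot D$. Next, (\ref{def}) and the inequality $w\le n+\dot D/2$ give
\[
\left(1-\frac n2\right)\frac{\dot\zeta}{\zeta}=b-w-\dot D\ge1-2n-\frac32\dot D .
\]
Since $n<1/2$, these combine to
\[
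|\sigma|\le\sigma_0\frac{\dot\zeta}{\zeta}+\sigma_1\dot D,\qquad \sigma_0=\frac{nb^2(1-n/2)}{1-2n},\qquad \sigma_1=2b+\frac{3nb^2}{2-4n}.
\]
An integration by parts, using only $\zeta\le1$ and $\dot D\ge0$, shows that
\[
\int_0^{\tau_1}e^{-D/2}\zeta^{-\Delta}\dot\zeta\,d\tau\le\frac1{1-\Delta}.
\]
Moreover $\int_0^{\tau_1}e^{-D/2}\dot D\,d\tau=2(1-t)$. Collecting the three terms,
\begin{equation}\label{Sb}
\|S\|\le(1+\kappa)\left[t+\frac{\sigma_0}{7(1-\Delta)}+\frac{2\sigma_1}{7}(1-t)\right]+2\sqrt{\frac{\kappa n}{\theta}}\,(1-t^2).
\end{equation}
The history enters only through $t\in(0,1]$, so $\|S\|$ is bounded by a function of $c$. Finally $(q/k)^{2\mu-1}\le1$, and averaging (\ref{duh}) proves (\ref{main}) with
\begin{equation}
C=\frac{C_1^2\epsilon^2(1+c)^{2-n}\,7^{2\Delta}}{\ln2}\,\sup\|S\|^2 .
\end{equation}

For $c\le1/2$ we use (\ref{expl}). Then
\[
\kappa<0.0412,\quad \theta>0.378,\quad 2\sqrt{\kappa n/\theta}<0.283,\quad \sigma_0<0.176,\quad \sigma_1\le2,
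\]
while $\Delta<1/3$ and $\epsilon<1.01$. Inequality (\ref{Sb}) becomes
\[
\|S\|\le0.635+0.447t+0.283(1-t^2)<1.1 .
\]
The remaining factor $b^{4/3}(1+c)^{2-n}7^{2\Delta}$ equals $(1-n)^{2n-8/3}7^{2/3-n}$. Its logarithmic derivative is $2+2/(3b)+2\ln b-\ln7>0$, so it is largest at $n_1$, where it is less than $4.09$. Hence $C<2.62\times1.03\times4.09\times1.21/\ln2<20$. This completes the proof.

Let us turn to numbers. For waves that enter the Hubble radius in a standard radiation era, the present energy density is \cite{cap}
\begin{equation}
h_0^2\Omega_g\simeq6.8\times10^{-7}P ,
\end{equation}
where $h_0$ is today's Hubble constant in units of 100 km/s/Mpc. At pulsar-timing frequencies we use the conservative coefficient $1.75\times10^{-6}$, which ignores the change in the number of particle species. Our estimates bound $R(\eta_r)$, and not only $h(\eta_r)$. The decaying solution is therefore under control too: it can change the bound on the energy by at most the factor $1+2q^2/k_r^2$.

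We take the de Sitter stage to cover the scales tested by the CMB, and assume that these stay frozen until their usual re-entry. Thus $k_0=0.05\ {\rm Mpc}^{-1}$, which corresponds to $7.7\times10^{-17}$ Hz. A larger $k_0$ would only strengthen the limits. With the scalar amplitude $2.1\times10^{-9}$, the limit $r<0.036$ means $P_0<7.6\times10^{-11}$. The table gives the resulting mean of $h_0^2\Omega_g$ over the octave from $f$ to $2f$. The last column is the value reached by the history (\ref{pl}).

\begin{center}
\begin{tabular}{c|c|c|c}
$f$ (Hz) & limit, $B=1/(64\pi)$ & limit, $B=1/(32\pi)$ & reached, $B=1/(32\pi)$\\ \hline
$10^{-8}$ & $1.9\times10^{-14}$ & $8.2\times10^{-14}$ & \\
$10^{-3}$ & $2.5\times10^{-14}$ & $2.6\times10^{-13}$ & $2.1\times10^{-14}$\\
$2\times10^{-3}$ & $2.7\times10^{-14}$ & $3.0\times10^{-13}$ & $2.4\times10^{-14}$\\
$10^{2}$ & $8.4\times10^{-14}$ & $2.2\times10^{-12}$ & $1.7\times10^{-13}$
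\end{tabular}
\end{center}

At the benchmark, the limits lie at least four orders of magnitude below the main prediction of \cite{gri96}, and about a factor of twenty below the conservative one. Part of this gap comes from the better CMB data. The statement about the slope does not depend on the data. A stage with $\beta=-1.8$ can be sustained indefinitely only if $B\ge1/(9\pi)$, and one with $\beta=-1.9$ only if $B\ge9/(256\pi)$. Both exceed $1/(32\pi)$. The signal reported by pulsar timing, $h_0^2\Omega_g\gtrsim10^{-9}$ \cite{ng}, is four orders of magnitude too strong for any admissible history at the benchmark.

The nominal threshold of LISA for a smooth spectrum is $h_0^2\Omega_g\simeq8\times10^{-14}$, for four years of data and a signal-to-noise ratio of 10 \cite{ber}. The limit for $B=1/(64\pi)$ is a factor of three below it. At the benchmark itself the threshold falls between the value reached and the value excluded, which differ by a factor of about twelve. We have not found the best constant in (\ref{main}), so a marginal detection in that case remains undecided.

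The SNEC was first proposed for smearing lengths below the curvature radius \cite{fk}, and was later extended to longer ones \cite{fkk,mog}. We have used the extended form. Arbitrarily long smearing is not essential, however. Suppose that (\ref{Q}) holds only for functions supported within $N$ e-folds. We use the standard localization device \cite{sim}. Let $\chi_j$, for integer $j$, be the single arch of $\cos(\pi\ln a/N-j\pi/2)$ centred at $\ln a=jN/2$. Then $\sum_j\chi_j^2=1$ and
\[
0\le\sum_jQ[\chi_jg]=Q[g]+\frac{c\pi^2}{N^2}\int y^2g^2\,d\lambda .
\]
Let $T$ be the ratio of the $L^2$ norms of $g_\lambda-yg$ and $g_\lambda$. The triangle inequality gives $T^2\le1+c+(c\pi^2/N^2)(1+T)^2$. If $N>\pi\sqrt c$, this bounds $T$ by some $T_{\max}$. So (\ref{Q}) holds for all $g$, with $c$ replaced by $T_{\max}^2-1$. For $c=1/2$ and $N=10$ the new value is $0.77$, and (\ref{main}) applies with $n=0.25$.

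The other assumptions also limit the scope of the result. We have idealized the initial stage as exactly de Sitter, and equation (\ref{wave}) excludes sources of the waves and modified propagation. The condition $k\le k_r/10$ requires the radiation era to begin above about $10^6$ GeV for LISA, and above about $4\times10^{10}$ GeV for the last row of the table. A stiff era after the waves have re-entered the Hubble radius is a known way to enhance them \cite{fig}, and it is not covered.

The conclusion is that LISA has a definite line to test. If it finds a primordial background well above $3\times10^{-13}$, then either one of these assumptions fails, or Nature permits more negative energy than $B=1/(32\pi)$ allows.

\end{document}
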